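\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\ip}[2]{\langle #1\vert #2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{\bf Genuine multipartite nonlocality without inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every genuinely entangled pure state, except the maximally entangled state of two qubits, admits a proof of genuine multipartite nonlocality without inequalities. The number of particles and their finite dimensions are arbitrary. For each such state there are finitely many local generalized measurements and one joint outcome of positive probability with the following property. No hidden variable model that divides the particles into two mutually local nonsignalling groups can produce this outcome without also producing outcomes that quantum mechanics forbids. As a consequence, the only pure states admitting no inequality-free proof of ordinary nonlocality are the tensor products of single-particle states and Bell pairs.
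\end{abstract}

\section{Introduction}

The conflict between quantum mechanics and local hidden variables was first expressed through inequalities among correlations~\cite{bell}. Greenberger, Horne and Zeilinger~\cite{ghz}, and then Hardy~\cite{hardy}, showed that it already appears in the distinction between possible and impossible outcomes. In Hardy's argument some joint outcomes never occur, locality implies that a further one cannot occur either, and quantum mechanics predicts that it does. Ghirardi and Marinatto~\cite{gm} gave this argument a set theoretic form and extended it to any number of particles of any dimension, provided that a suitable Schmidt decomposition contains two different weights. Their result leaves two questions open. The first is what happens when this hypothesis fails. The second is whether all the particles take part in the nonlocality, since the argument does not exclude theories in which, on each run, they fall into two mutually local groups~\cite{svet,bancal}.

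Abramsky, Constantin and Ying~\cite{acy} answered the first question for qubits: the only exceptions are products of single-qubit states and Bell pairs. On the second, Chen {\it et al.}~\cite{chen} gave an inequality-free test passed by all entangled symmetric states of $n\geq3$ qubits. Yu and Oh~\cite{yuoh} covered all genuinely entangled states of three qubits, and treated three particles of higher dimension by projecting locally onto qubits. The strongest general result is due to Li, Scholin and Zhang~\cite{lsz}, who proved that every genuinely entangled pure state is genuinely nonlocal. Their proof uses an inequality. It bounds the probability of one outcome by a sum of other probabilities, which can be made arbitrarily small in comparison but need not vanish. The distinction is a real one: a Bell pair satisfies their theorem and yet admits no argument of Hardy's type~\cite{mansfield}.

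We answer both questions for all pure states in finite dimensions, by showing that the Bell pair is the only genuinely entangled state for which the small probabilities cannot be replaced by exact zeros. In contrast with~\cite{gm,acy,lsz} we allow generalized measurements (POVMs), and we obtain no bound on their number.

From~\cite{lsz} we take the plan of removing one particle at a time by an outcome nearly orthogonal to the dominant Schmidt vector, and the observation that this is obstructed when the remaining particles factorize. The set theoretic description of inequality-free proofs follows~\cite{ab}. The new ingredient is a rigidity argument. If a particle cannot be removed, a limit of hidden variable models survives, and we show that its existence constrains the state so strongly that the remaining cases can be solved directly.

The second section defines the models and states the result. The third studies the separation of one particle from the others. The fourth proves the result for qubits, and the fifth extends it to arbitrary dimensions.

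\section{Hybrid hidden variable models}

Let $\psi\in\mathcal H_1\otimes\dots\otimes\mathcal H_n$ be a unit vector, with $n\geq2$ and all dimensions finite. A {\em cut} $S|\bar S$ divides the particles into two nonempty groups, and $\psi$ is {\em genuinely entangled} if it factorizes across no cut. A {\em Bell pair} is a two-particle state with exactly two nonzero Schmidt weights, equal to each other.

An experiment assigns to each particle finitely many POVMs, each with finitely many outcomes. A {\em hybrid model}~\cite{bancal} gives the probability of the outcomes $a$ for the settings $x$ as
\begin{equation}\label{hybrid}
P(a|x)=\int_\Lambda d\nu(\lambda)\,P^{S}_\lambda(a_S|x_S)\,P^{\bar S}_\lambda(a_{\bar S}|x_{\bar S}).
\end{equation}
The probability measure $\nu$ does not depend on $x$, the cut may depend on $\lambda$, and the two factors are arbitrary nonsignalling distributions. {\em Local} models, in which the integrand factorizes over all the particles, are a special case.

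We say that $\psi$ {\em refutes a class of models without inequalities} if some experiment has a joint outcome $E$ of positive quantum probability with this property: every model in the class that gives probability zero to all the joint outcomes of zero quantum probability also gives probability zero to $E$.

\begin{theorem}
The state $\psi$ refutes hybrid models without inequalities if and only if it is genuinely entangled and is not a Bell pair. It refutes local models without inequalities if and only if it is not a tensor product of single-particle states and Bell pairs.
\end{theorem}

We first eliminate the probabilities. From now on a {\em measurement} is a finite set of rays whose projectors, with positive weights, sum to the identity. An {\em event} $g$ on a set of particles assigns a ray to each of them. We write $\ket g$ for the corresponding unit product vector and $\psi_g=\ip g\psi$ for the unnormalized state of the other particles.

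Let $\cA$ be a set of events on $S$. Its {\em fibre} at $e\in\cA$ for the particle $j$ is the set of rays that can replace the $j$th ray of $e$ without leaving $\cA$. We call $\cA$ a {\em response set} if it is nonempty and each of its fibres meets every measurement. Products of response sets are response sets. So are their projections onto fewer particles, and their nonempty slices, obtained by fixing some of the rays.

A {\em set model} across $S|\bar S$ is a product $\cA\times\cB$ of response sets on $S$ and $\bar S$ such that $\ip e\psi\neq0$ for all $e\in\cA\times\cB$. An event $E$ on all the particles is {\em excluded} across a cut if it belongs to no set model across that cut. It is a {\em Hardy event} if $\ip E\psi\neq0$ and it is excluded across every cut.

\begin{lemma}\label{reduction}
A state with a Hardy event refutes hybrid models without inequalities.
\end{lemma}
\begin{proof}
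Fix a cut, and regard each assertion $e\in\cA$ or $e\in\cB$ as a Boolean variable. Each requirement on a set model containing $E$ involves finitely many variables, and together the requirements are unsatisfiable. By the compactness theorem of propositional logic, finitely many of them are already unsatisfiable. Do this for every cut. Let the experiment consist of the measurements that appear, together with an orthonormal basis through each ray that appears.

Suppose that a hybrid model respects the quantum zeros and gives $E$ positive probability. There are finitely many zeros, so some single $\lambda$ does the same. Let $\cA$ and $\cB$ consist of the events that have positive probability, for some settings, under $P^S_\lambda$ and $P^{\bar S}_\lambda$ respectively. The nonsignalling condition gives the selected requirements on fibres, and the factorization in Eq.~(\ref{hybrid}) gives those on amplitudes. This is a contradiction.
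\end{proof}

We may assume that each $\mathcal H_j$ is the support of the reduced state of particle $j$, and we call its dimension $d_j$. Indeed, a measurement on the support is completed by a basis of the orthogonal complement, whose rays occur in no set model. Hence a Hardy event found on the supports remains one on the larger spaces.

If $g$ is a part of $E$ that leaves some particle free on each side of a cut, the slice at $g$ of a set model containing $E$ is a set model for $\psi_g$. Let $k$ be a particle and $U$ the set of all the others. Every cut except $k|U$ splits $U$, so we obtain the following {\em removal rule}:
\begin{quote}
If $E'$ is a Hardy event of $\psi_h$, where $h$ is a ray of particle $k$, and $(h,E')$ is excluded across $k|U$, then $(h,E')$ is a Hardy event of $\psi$.
\end{quote}

Two further facts will be used throughout. The first underlies the local discrimination of orthogonal states~\cite{walgate}. The second is a form of the lemma of Popescu and Rohrlich~\cite{pr,gg}.

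\begin{lemma}\label{mean}
Let $\cA$ be a response set and $M$ an operator on the corresponding space, of dimension $D$. Then $\bra eM\ket e=\tr M/D$ for some $e\in\cA$.
\end{lemma}
\begin{proof}
Every complex matrix has constant diagonal in some orthonormal basis~\cite{fillmore}, and a fibre meets that basis. This settles the case of one particle. In general, apply the statement inductively to $\tr_jM$ and the projection of $\cA$, obtaining an event $e'$. Then apply the one-particle case to $\bra{e'}M\ket{e'}$.
\end{proof}

\begin{lemma}\label{generic}
If the particles $i,j$ belong to the same genuinely entangled factor of a nonzero vector $\psi$, then $\psi_g$ is entangled for all events $g$ on the other particles outside a proper algebraic subset. If $\psi$ is genuinely entangled and $n\geq3$, then $\psi_h$ is genuinely entangled for all rays $h$ of a given particle outside a proper algebraic subset.
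\end{lemma}
\begin{proof}
Write the amplitude as a multilinear polynomial $f(x,y,z)$ in the bras of $i$, of $j$ and of the others. Its irreducible factors correspond to the finest factorization of $\psi$. If $\psi_g$ were never entangled, we would have
\[
f(x,y,z)f(x',y',z)=f(x,y',z)f(x',y,z)
\]
identically. The irreducible factor of $f(x,y,z)$ involving $x$ would then divide $f(x,y',z)$, and so could not involve $y$. This proves the first statement. For generic $h$ these identities still fail for every pair of remaining particles, which proves the second.
\end{proof}

\section{Separating one particle from the others}

Consider a set model $A\times\cB$ across $k|U$. For an event $g$ on a part of $U$, let $\rho_g$ be the unnormalized reduced state of particle $k$ in $\psi_g$. The ordinary reduced state $\rho$ corresponds to the empty event. We say that $g$ {\em occurs} if it is part of an element of $\cB$. Lemma~\ref{mean}, applied to the slice at $g$ and the operator $\ket{\psi_{a,g}}\bra{\psi_{a',g}}$, gives
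\begin{equation}\label{star}
\bra a\rho_g\ket{a'}\neq0\qquad\text{whenever $a,a'\in A$ and $g$ occurs.}
\end{equation}

\begin{lemma}\label{cap}
There is a unit vector $p$ such that $|\ip pv|^2\geq\frac12\|v\|^2$ for all $v=\psi_e$ with $e\in\cB$ and all $v=\rho h$ with $h\in A$. Moreover $\bra p\rho\ket p\geq\frac12$, with strict inequality if $d_k\geq3$.
\end{lemma}
\begin{proof}
For each such $v$, the set $A$ misses the hyperplane $v^\perp$. Since $A$ meets every measurement, $I/d_k$ is not a convex combination of projectors onto rays outside $A$. By separation, there is a traceless Hermitian $W\neq0$ such that $\bra aW\ket a>0$ implies $a\in A$. Thus $W\leq0$ on each $v^\perp$, so $W$ has exactly one positive eigenvalue. Scale it to $1$, let $p$ be its eigenvector, and let $\theta\leq1$ be the largest modulus of the other eigenvalues.

Since $W\geq(1+\theta)\ket p\bra p-\theta I$, the set $A$ contains every $a$ with $|\ip pa|^2>\theta/(1+\theta)$. No such $a$ is orthogonal to $v$, so $|\ip pv|^2\geq\|v\|^2/(1+\theta)$. For $v=\psi_e$ this says that a certain Hermitian operator on $U$ is nonnegative on $\cB$. By Lemma~\ref{mean} so is its trace, which gives $\bra p\rho\ket p\geq1/(1+\theta)$.

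Finally, if $\theta=1$ and $d_k\geq3$, then $W$ has a null vector $u$. It lies in every $\psi_e^\perp$ with $e\in\cB$, since otherwise $W\leq0$ everywhere. Lemma~\ref{mean} then gives $\bra u\rho\ket u=0$, which is impossible.
\end{proof}

\begin{lemma}\label{qudit}
Let $d_k\geq3$. There is a nonempty open set $N$ of rays of particle $k$ such that every event containing a ray of $N$ is excluded across $k|U$. If $\rho\leq I/2$, every event is excluded across $k|U$.
\end{lemma}
\begin{proof}
The second statement is contained in Lemma~\ref{cap}. Let $m$ be an eigenvector of $\rho$ with the smallest eigenvalue. As $d_k\geq3$, the number $\delta=(1-\lambda_{\max}-\lambda_{\min})/2$ is positive. If $h\in A$ is close enough to $m$, Lemma~\ref{cap} gives $|\ip pm|^2>\frac12-\delta$. Then $\bra p\rho\ket p<\frac12(\lambda_{\max}+\lambda_{\min})+\delta=\frac12$, a contradiction.
\end{proof}

In the rest of this section all the particles are qubits, and rays are identified with points of the Bloch sphere. A set of points contains a measurement exactly when its convex hull contains the origin. Hence every fibre of a response set contains an open hemisphere. We write
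\begin{equation}
r_g=\tr(\rho_g\boldsymbol\sigma),\qquad r=\tr(\rho\boldsymbol\sigma),\qquad \Gamma_{kj}^{\mu\nu}=\bra\psi\sigma_k^\mu\sigma_j^\nu\ket\psi .
\end{equation}
For a ray $b$ of particle $1\in U$ we then have $r_b=(r+\Gamma_{k1}b)/2$.

Call a point $w$ {\em forced} if $-w\notin A$. Forced points belong to $A$, and the origin is not in their convex hull. By Eq.~(\ref{star}), the ray $\rho_ga$ is forced whenever $a\in A$ and $g$ occurs. If $r_g\neq0$, put $\hat r_g=r_g/|r_g|$. For $w\neq-\hat r_g$, the rays $\rho_g^jw$ converge to $\hat r_g$ along a great circle through $w$ as $j\to\infty$.

\begin{lemma}\label{arc}
Suppose that $r$ and $r_b$ are linearly independent, and that the ray $\rho h$ is the point $w=-cr-c'r_b$ with $c,c'>0$. Then every event containing $h$ and $b$ is excluded across $k|U$.
\end{lemma}
\begin{proof}
Otherwise $w$, $\rho^jw$ and $\rho_b^jw$ are forced. They lie on one great circle, and the last two tend to $\hat r$ and $\hat r_b$. For large $j$ their convex hull contains the origin.
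\end{proof}

\begin{lemma}\label{flat}
Suppose that $r=0$ and that $\Gamma=\Gamma_{k1}$ is invertible. Then an event excluded across the cut isolating particle $1$ is also excluded across $k|U$.
\end{lemma}
\begin{proof}
Let $E$ belong to a set model $A\times\cB$ across $k|U$. By Eq.~(\ref{star}), $A$ contains no antipodal pair. So $A$ contains an open hemisphere $\alpha\cdot w>0$ and lies in its closure. Likewise, on the boundary circle it contains an open half circle $\alpha'\cdot w>0$, with $\alpha'\perp\alpha$, and lies in its closure.

If $b$ occurs, $A$ is invariant under $\rho_b$. Iterating $\rho_b$ gives $\alpha\cdot\Gamma b\geq0$, and in the case of equality $\alpha'\cdot\Gamma b\geq0$. Let $\pm u$ be the two points at which both expressions vanish, and let $K$ be the set of the other points satisfying these conditions. The sphere is the disjoint union of $K$, $-K$ and $\{\pm u\}$, and no point of $-K$ occurs. Hence every fibre of $\cB$ for particle $1$ contains $K$ and at least one of $\pm u$.

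Choose the sign so that $u$ lies in the fibre at $E$, and so that $K\cup\{u\}$ contains the first ray of $E$. The set $K\cup\{u\}$ meets every measurement, because the origin is not in the convex hull of its complement. Its product with $A$ and with the slice of $\cB$ at $u$ is a subset of $A\times\cB$ containing $E$. It is a set model across the cut isolating particle $1$.
\end{proof}

We now pass to limits of set models. Call a nonempty closed set of events {\em hemispheric} if each of its fibres contains a closed hemisphere. Closures of response sets are hemispheric. So are projections, nonempty slices, Hausdorff limits and intersections of decreasing chains of hemispheric sets.

For a Hermitian operator $q$ we write $q(e)=\bra eq\ket e$, which is affine in each Bloch vector. We denote by $q_C$ the partial trace that keeps the particles in $C$. Treating one particle at a time gives three properties of a hemispheric set $\cB$.
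\begin{itemize}
\item[(H1)] A polynomial in the Bloch vectors that vanishes on $\cB$ vanishes on all events.
\item[(H2)] If $q\geq0$ on $\cB$, then every $q_C\geq0$ on $\cB$. The reason is that a closed hemisphere contains an antipodal pair.
\item[(H3)] If $q\geq0$ on $\cB$ and $\tr q=0$, then $q$ vanishes on a {\em tree} in $\cB$. This is a set in which each ray in turn runs over a great circle depending on the preceding rays. The reason is that a linear function which is nonnegative on a closed hemisphere vanishes on its boundary.
\end{itemize}
Each element of a tree belongs to an orthonormal basis contained in the tree. A tree is also Zariski dense: no nonzero complex polynomial in the bras, homogeneous in each of them, vanishes on it.

For a point $\alpha$ of the Bloch sphere of particle $k$, define the operator on $U$
\begin{equation}
Q=\ket{\psi_\alpha}\bra{\psi_\alpha}-\ket{\psi_{-\alpha}}\bra{\psi_{-\alpha}} .
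\end{equation}
Then $Q_C(g)=\alpha\cdot r_g$ for events $g$ on $C$, and $\tr Q=\alpha\cdot r$. Call $\alpha$ {\em admissible} if $Q\geq0$ on some hemispheric set, and {\em tight} if in addition $\alpha\cdot r=0$. Taking Hausdorff limits shows that the admissible directions form a closed set.

\begin{lemma}\label{step}
Let $b$ be a ray of particle $1$ such that no tight direction satisfies $\alpha\cdot r_b=0$. Then there are a neighbourhood $O$ of $b$ and a nonempty open set $N$ of rays of particle $k$ such that every event containing a ray of $O$ and a ray of $N$ is excluded across $k|U$.
\end{lemma}
\begin{proof}
Suppose that a set model has an event containing $h$ and $b'$. By Lemma~\ref{cap} and (H2), the Bloch vector $\alpha$ of $p$ is admissible, and
\begin{equation}\label{three}
\alpha\cdot r\geq0,\qquad\alpha\cdot r_{b'}\geq0,\qquad\alpha\cdot w\geq0,
\end{equation}
where $w$ is the ray $\rho h$. The pairs $(h,b')$ for which such an $\alpha$ exists form a closed set. Take $b'=b$, and choose $h$ with $w$ opposite to $r+r_b$ (any $h$ if this vector vanishes). Then Eq.~(\ref{three}) would imply $\alpha\cdot r=\alpha\cdot r_b=0$. So this pair lies outside the closed set.
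\end{proof}

It remains to understand tight directions. We say that some particles are {\em copies} of one another if they have spin components $Z_j$, with eigenvalues $\pm1$, such that $Z_j\psi$ is the same for all of them.

\begin{lemma}\label{rigid}
Let $\psi$ be genuinely entangled and $\alpha$ tight. Then $U$ can be partitioned into classes with the following properties.
\begin{itemize}
\item[(i)] For each class $C$ we have $Q_C\neq0$, while $Q_{C'}=0$ for $C'\subsetneq C$. The operator $\bra{e'}Q\ket{e'}$ is a positive multiple of $Q_C$ for a Zariski dense set of events $e'$ on $U\setminus C$.
\item[(ii)] The particles in a class are copies of one another.
\item[(iii)] If all the classes are single particles, then $Q\geq0$ on the product of the hemispheres $H_j=\{Q_j\geq0\}$. Moreover $\psi$ is real, up to a phase, in local bases whose real rays form the circles $\partial H_j$ and $\alpha^\perp$.
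\end{itemize}
\end{lemma}
\begin{proof}
By Zorn's lemma, choose a minimal hemispheric set $\cB$ on which $Q\geq0$. We write $\cB_C$ for its projection onto $C$. Say that $C$ {\em carries} $q$ if $q$ is a nonzero traceless Hermitian operator on $C$ that is nonnegative on $\cB$. The set $U$ carries $Q$.

Let $C$ be minimal among the sets carrying an operator, and let it carry $q$. By (H2) all the partial traces of $q$ vanish, so $q$ is linear in each Bloch vector. At a point of $\cB$ where $q>0$, the fibre for $j\in C$ is therefore exactly the hemisphere on which $q\geq0$. The same holds in $\cB_C$. This has two consequences.

First, $\cB=\cB_C\times\cB_{U\setminus C}$. To see this, fix $e'\in\cB_{U\setminus C}$ and consider
\[
\{e\in\cB:\ q(e_C)>0,\ (e_C,e')\in\cB\}.
\]
This set is nonempty, by (H1) applied to the slice at $e'$. Its fibres for $j\notin C$ are those of $\cB$, and its fibres for $j\in C$ are open hemispheres. Its closure is hemispheric and so equals $\cB$, which proves the claim.

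Second, any other operator $q'$ carried by $C$ is a positive multiple of $q$. By (H1) both are positive at some point, where $q'=cq$, say. At any such point they define the same fibres, so their ratio is constant along those fibres. The set $\{q'=cq>0\}\cap\cB_C$ thus has hemispheric closure, and (H1) gives $q'=cq$.

We choose the classes one after another. Let $D\neq U$ be the union of those already chosen, so that $\cB=\cB_D\times\cB_{U\setminus D}$. By (H2) and (H3), $Q_D$ vanishes on a tree in $\cB_D$. By Lemma~\ref{generic}, some element $g$ of the tree makes $\psi_{\alpha,g}$ and $\psi_{-\alpha,g}$ linearly independent. Then $U\setminus D$ carries $\bra gQ\ket g$, and we take as the next class a minimal carrying subset of $U\setminus D$.

For a class $C$, take in the same way a tree on $U\setminus C$ on which $Q_{U\setminus C}=0$. (If $C=U$ it consists of the empty event.) For $e'$ in this tree,
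\[
\bra{e'}Q\ket{e'}=\ket x\bra x-\ket y\bra y,\qquad x=\psi_{\alpha,e'},\quad y=\psi_{-\alpha,e'},
\]
is a nonnegative multiple of $q$. On a Zariski dense subset, $x$ and $y$ are independent and the multiple is positive. Summing over a basis in the tree through a point of this subset shows that $Q_C$ is a positive multiple of $q$. This proves (i).

For (ii), let $|C|\geq2$ and take $e'$ in this dense subset. The vectors $x$ and $y$ have equal reduced states after any one particle $j\in C$ is traced out, a property known to single out GHZ states~\cite{walck}. Directly, $y=V_jx$ for a unitary $V_j$ on particle $j$. As $x,y$ are independent, $V_j$ has two distinct eigenvalues, and both appear in $x$. Since $V_ix=V_jx$, the eigenvalues of the different $V_j$ agree on every component of $x$. Hence, in suitably labelled eigenbases, $x$ and $y$ span the same plane as $\ket{0\dots0}$ and $\ket{1\dots1}$. This plane is the range of $q$, so it does not depend on $e'$. By Zariski density it contains $\psi_{\pm\alpha,e'}$ for all $e'$, which proves (ii).

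In case (iii) we have $\cB=\prod_jH_j$. Each point of $\prod_j\partial H_j$ belongs to a product basis contained in $\cB$, so $\tr Q=0$ forces $Q$ to vanish there. In the stated bases write $\psi_e=P_0(e)\ket0+P_1(e)\ket1$. Then ${\rm Im}(\overline{P_0(e)}P_1(e))=0$ for all real $e$. This gives the polynomial identity $P_0^*P_1=P_0P_1^*$, where the star conjugates the coefficients. The polynomials $P_0,P_1$ are coprime, because $\psi$ is genuinely entangled. Hence $P_0^*=cP_0$ and $P_1^*=cP_1$ with one constant $c$.
\end{proof}

\section{Nonlocality without inequalities for any number of qubits}

The induction requires a statement in which one ray is left almost free.

\begin{proposition}
Let $\psi$ be a genuinely entangled state of $n\geq2$ qubits, other than a Bell pair. For every nonempty open set $O$ of rays of particle $1$, there is a Hardy event whose first ray lies in $O$.
\end{proposition}

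For $n=2$ take $k=2$, so that $r\neq0$. If $b\in O$ is not a Schmidt vector, $r_b$ is independent of $r$. Lemma~\ref{arc} then provides an arc of rays $h$ for which $(b,h)$ is excluded, and at most one of them has zero amplitude.

Now let $n\geq3$ and assume the Proposition for $n-1$ qubits. For each $k\neq1$, it applies to $\psi_h$ for a dense set of rays $h$. This follows from Lemma~\ref{generic} if $n\geq4$. If $n=3$ we must also avoid Bell pairs. A nonzero $\psi_h$ is a Bell pair exactly when its one-particle reduced state $\tau$ satisfies
\begin{equation}\label{bellpair}
2\tau^2=(\tr\tau)\,\tau ,
\end{equation}
which is a real polynomial condition on $h$. It does not hold identically, because a pencil of $2\times2$ matrices has a singular member.

Call $k\neq1$ {\em removable} if the vectors $\Gamma_{k1}^{T}\alpha$, with $\alpha$ tight for $k$, are all nonzero and lie on finitely many lines. This includes the case in which there is no tight direction. For tight $\alpha$ we have $Q_1(b)=\alpha\cdot r_b=\alpha\cdot\Gamma_{k1}b/2$. So if $k$ is removable, Lemma~\ref{step} applies to all $b$ outside finitely many great circles, and in particular to some $b\in O$. Choose $h\in N$ such that the Proposition holds for $\psi_h$, and a Hardy event of $\psi_h$ with first ray close to $b$. The removal rule completes the induction. We must therefore either find a removable particle or construct a Hardy event in another way.

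\paragraph{GHZ states.}
Suppose that all the particles are copies, so that $\psi\propto\ket{0\dots0}+c\ket{1\dots1}$ with $c>0$. Let $E$ have the bras $\bra0+t_j\bra1$, with $t_1\neq0$ chosen in $O$. For $j\geq2$ take $|t_j|=t$, where $t^{3n-5}=1/(c^3|t_1|)$, and choose the phases so that $x=-c\,t_1\cdots t_n$ is positive. Then $x^3=|t_1|^2t^2$. The amplitude of $E$ is proportional to $1-x$, which vanishes for at most one value of $|t_1|$. We avoid that value.

Given a cut, take $k$ on the side opposite to particle $1$, and condition on the rays of $E$ for all the other particles. The pair is left in the state $\ket{00}+\gamma\ket{11}$ with $\gamma=-x/(t_1t_k)$. In a set model for this pair containing the two remaining rays, $v=\ket0-(x/t_k)\ket1$ is forced for particle $k$. But
\begin{equation}
(\bra0+t_k\bra1)\,\rho\,\ket v\propto1-x|\gamma|^2=0 ,
\end{equation}
contrary to Eq.~(\ref{star}). Hence $E$ is a Hardy event, as was known for particular choices of the first ray~\cite{chen}.

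\paragraph{Particle 1 has a copy.}
Let $k$ be a copy of particle $1$, and suppose that $\psi$ is not a GHZ state. We show that $k$ is removable. Write $\psi=\ket{0}_k\ket0_1\phi_0+\ket1_k\ket1_1\phi_1$, with $\phi_0,\phi_1$ linearly independent. For a tight $\alpha$,
\begin{equation}
Q=\alpha_z\big(\ket{0\phi_0}\bra{0\phi_0}-\ket{1\phi_1}\bra{1\phi_1}\big)+\beta\ket{0\phi_0}\bra{1\phi_1}+\bar\beta\ket{1\phi_1}\bra{0\phi_0},
\end{equation}
where $|\beta|^2=1-\alpha_z^2$.

The set $U$ is not a single class. If it were, some spin component $Z_1'$ would act on $\psi$ as a spin component of a third particle does, while $Z_1$ acts as $Z_k$. This gives $[Z_1,Z_1']\psi=0$, hence $Z_1'=\pm Z_1$, and $\psi$ would be a GHZ state.

So some class $C$ does not contain particle $1$. The operator $Q_C$ is nonzero and proportional to $\alpha_z$, so $\alpha_z\neq0$. Then $Q_1$ has nonzero diagonal entries, and $\{1\}$ is a class. By Lemma~\ref{rigid}(i), the ratio of the off-diagonal entry of $\bra{e'}Q\ket{e'}$ to its first diagonal entry is constant on a Zariski dense set. If $\beta\neq0$, then $\ip{e'}{\phi_1}/\ip{e'}{\phi_0}$ is constant there, contrary to linear independence. Thus the only possible tight directions are $\pm z$, and for them $Q_1\neq0$.

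\paragraph{The remaining states have a symmetry.}
Suppose now that particle $1$ has no copy and that no particle is removable. By Lemma~\ref{rigid}, $\{1\}$ is a class for every $k\neq1$ and every tight $\alpha$, so $\Gamma_{k1}^T\alpha\neq0$. For each $k$ these vectors must therefore span infinitely many lines, and $\Gamma_{k1}$ has rank at least $2$.

If $k$ were a copy of some $j\neq1$, only the $z$ row of $\Gamma_{k1}$ could be nonzero. Hence there are no copies at all, and Lemma~\ref{rigid}(iii) applies to every tight direction. It gives an antiunitary local symmetry of the ray $\psi$, acting on particle $1$ as the reflection with normal $\Gamma_{k1}^T\alpha$.

Products of two such symmetries are local unitaries, and they induce infinitely many rotations of particle $1$. The group of local unitaries fixing the ray $\psi$ is a compact Lie group. It therefore contains a one-parameter subgroup generated by $\sum_j\omega_jZ_j$, for suitable axes, with $\omega_j\geq0$ and $\omega_1>0$. We call these axes vertical.

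The matrix $\Gamma_{k1}$ intertwines the corresponding rotations of particles $1$ and $k$. Having rank at least $2$, it does not vanish on the horizontal plane. It follows that $\omega_k=\omega_1$ for all $k$. Consequently $\psi$ is an eigenvector of $\sum_jZ_j$. Every $\Gamma_{kj}$ is then the direct sum of a horizontal block, which is a multiple of a rotation, and the entry $\Gamma_{kj}^{zz}$. For $j=1$ the horizontal block is nonzero.

Since $\sum_jZ_j$ has a definite value,
\begin{equation}\label{cov}
\sum_{j\neq1}{\rm Cov}(Z_j,Z_1)=-{\rm Var}(Z_1)<0 .
\end{equation}
Choose $l\neq1$ with ${\rm Cov}(Z_l,Z_1)\neq0$. If particle $l$ is maximally mixed, then $\Gamma_{l1}^{zz}\neq0$ and $\Gamma_{l1}$ is invertible. In this case take, by induction, a Hardy event $E'$ of some $\psi_h$ with first ray in $O$, where $h$ is a ray of particle $l$. The event $(h,E')$ is excluded across the cut isolating particle $1$. Lemma~\ref{flat} and the removal rule show that it is a Hardy event of $\psi$.

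\paragraph{The last case.}
Suppose finally that the Bloch vector of particle $l$ is nonzero. It is vertical, so a tight direction $\alpha$ for $l$ is horizontal, and so are the normals $\Gamma_{lj}^T\alpha$ of the hemispheres $H_j$. After a choice of phases, Lemma~\ref{rigid}(iii) makes $\psi$ real in the eigenbases of the $Z_j$. We can also arrange that the interiors of the $H_j$, and the open hemisphere centred at $\alpha$, consist of the bras $\bra0+z_j\bra1$ with ${\rm Im}\,z_j>0$. The real rays form the circle in the $xz$ plane. By the rotational symmetry, we may assume that $O$ meets this circle.

Write the amplitude as $f(z)=P_0+z_lP_1$. Since $Q\geq0$ on $\prod H_j$, a zero of $f$ with all ${\rm Im}\,z_j>0$ must satisfy $P_0=P_1=0$. But $f$ is irreducible and does not divide $P_1$, so the points with $P_1\neq0$ are dense in the hypersurface $f=0$, in the usual topology. Hence $f$ has no zero with all ${\rm Im}\,z_j>0$.

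We need a standard property of such polynomials~\cite{branden}. For any two particles write $f=c_{00}+c_{10}z_i+c_{01}z_j+c_{11}z_iz_j$. The absence of zeros gives
\[
{\rm Im}\big[(c_{00}+c_{10}z_i)\overline{(c_{01}+c_{11}z_i)}\big]\geq0
\]
when $z_i$ and the other variables lie in the upper half plane. Letting the other variables become real, we find that $\Delta_{ij}=c_{10}c_{01}-c_{00}c_{11}\geq0$ on all real events of the other particles.

Let $o$ be a real event on some particles other than $i,j$. Then
\begin{equation}\label{yy}
\bra{\psi_o}\sigma_i^y\sigma_j^y\ket{\psi_o}=2\sum_{e'}\Delta_{ij}(o,e'),
\end{equation}
where $e'$ runs over any real product basis of the remaining particles, and $\Delta_{ij}$ is evaluated on unit vectors. By Lemma~\ref{generic}, this is strictly positive whenever $i$ and $j$ lie in the same genuinely entangled factor of $\psi_o$. If $o$ consists of eigenstates of the $Z$'s, the rotational symmetry gives the same value for $\sigma_i^x\sigma_j^x$. In particular $\Gamma_{ij}^{xx}>0$ for all pairs.

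We now arrange the particles other than $1$ in a list $k_1=l,k_2,\dots,k_{n-1}$ with the following property for each $m$. Let $o$ be a real event on $k_1,\dots,k_{m-1}$, let $b$ be a real ray of particle $1$, and let $r_o$ and $r_{o,b}$ refer to particle $k_m$. Then the determinant
\begin{equation}\label{det}
D_m(o,b)=\det(r_o,r_{o,b}),
\end{equation}
taken in the $xz$ plane, does not vanish identically.

For $m=1$ this holds because $r$ is vertical and nonzero, while $\Gamma_{l1}^{xx}>0$. Let $m>1$, and let $j\neq1$ be a particle not yet listed. Since $\Gamma_{j1}^{xx}>0$, there is an event $o^*$ of $Z$ eigenstates on the listed particles such that $Z_1$ has positive variance in $\psi_{o^*}$. Applying Eq.~(\ref{cov}) to $\psi_{o^*}$, we find an unlisted particle $k_m\neq1$ whose $Z$ component has nonzero covariance with $Z_1$.

These two particles lie in the same factor of $\psi_{o^*}$, so their $xx$ correlation is positive. Hence $r_{o^*,b}$ has a nonzero $x$ component for $b$ along $x$. The nonzero covariance implies that $r_{o^*,b}$ is a nonzero vertical vector for at least one of the two poles $b$. The vectors $r_{o,b}$ thus span the plane as $b$ varies, for $o=o^*$ and hence for generic real $o$.

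Also $r_o\neq0$ for generic real $o$. Otherwise, summing over real bases of $k_2,\dots,k_{m-1}$ would give $\Gamma_{k_ml}^{xx}=0$. These two facts show that $D_m$ is not identically zero.

We can now construct the event. Start with the real rays $b\in O$. Suppose that we have a nonempty open set of real events $(o,b)$ on $k_1,\dots,k_{m-1}$ and $1$, and remove from it the nowhere dense set $D_m=0$. On what remains, $\rho_o$ is invertible, since $\rho_{o,b}$ is not proportional to it. Lemma~\ref{arc}, applied to $\psi_o$, gives an arc of real rays $h$ of particle $k_m$. The resulting events $(o,h,b)$ again form a nonempty open set. After $n-1$ steps we have an open set of real events on all the particles, and we choose in it an event $E$ of nonzero amplitude.

Given any cut, let $k_m$ be the last particle of the list on the side opposite to particle $1$. The slice of a set model containing $E$, at the rays of $k_1,\dots,k_{m-1}$, would separate $k_m$ from all the later particles and from particle $1$. Lemma~\ref{arc} excludes this. So $E$ is a Hardy event, and the Proposition is proved.

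\section{Particles of arbitrary dimension}

We show by induction on $n$ that every genuinely entangled state other than a Bell pair has a Hardy event. If all $d_j=2$, this is the Proposition. Otherwise choose $k$ with $d_k\geq3$, and let $N$ be the open set of Lemma~\ref{qudit}.

If $n=2$, complete any $h\in N$ to an event of nonzero amplitude. If $n\geq4$, choose $h\in N$ with $\psi_h$ genuinely entangled, and use the induction hypothesis and the removal rule. The same works for $n=3$ unless Eq.~(\ref{bellpair}) holds identically, that is, unless $\psi_h$ is a Bell pair for every $h$. In that case let $i,j$ be the other two particles. Their reduced states are mixtures of those of Bell pairs, so they are bounded by $I/2$.

If $d_i,d_j\geq3$, Lemma~\ref{qudit} excludes every event across the cuts isolating $i$ and $j$. Any event of nonzero amplitude containing a ray of $N$ is then a Hardy event.

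If instead $d_i=2$, then $\psi_{x,h}\neq0$ for all rays $x$ of $i$ and $h$ of $k$. The $d_j\times d_k$ matrix $\psi_x$ thus has rank $d_k$ for every $x$, so $d_j\geq d_k\geq3$. If conditioning on $j$ also produced only Bell pairs, this matrix would have rank $d_j$ as well. It would be square and invertible for every $x$, which is impossible because its determinant is a homogeneous polynomial on $\mathbb C^2$. We may therefore remove $j$ in place of $k$. This completes the induction.

By Lemma~\ref{reduction}, every genuinely entangled state other than a Bell pair refutes hybrid models without inequalities. If $\psi$ is not a product of single-particle states and Bell pairs, its finest factorization contains such a state. The experiment on that factor, with trivial measurements elsewhere, refutes local models.

It remains to check the exceptions. If $\psi$ factorizes across a cut, its quantum probabilities are themselves a hybrid model. For the Bell pair $\ket{00}+\ket{11}$ we extend the known argument for projective measurements~\cite{mansfield}. Compress all the POVM elements to the supports and split them into pieces of rank one. Two pieces $a,b$ have zero joint probability exactly when $a$ and the complex conjugate ray $b^*$ are antipodal.

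A possible joint outcome $E$ contains pieces for which $a$ and $b^*$ are not antipodal. Let $F$ be an open hemisphere containing both, together with a half-open half of its boundary circle. Then $F$ meets every measurement and contains no antipodal pair. For each setting of the first particle select an outcome with a piece in $F$. For each setting of the second select an outcome with a piece whose conjugate is in $F$. These choices can be made to agree with $E$. They define a deterministic local model that produces $E$ and never produces a forbidden outcome. Products of such models handle all tensor products of Bell pairs and single-particle states.

The Theorem follows. In particular, for three or more particles there is no exception: every genuinely entangled pure state has a joint outcome of positive probability that no hybrid model respecting the quantum zeros can produce.

\section{Conclusions}

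We have determined which finite-dimensional pure states admit proofs of nonlocality without inequalities, both against local models and against hybrid ones. The hypothesis of unequal Schmidt weights in~\cite{gm} and the restriction to qubits in~\cite{acy} are removed, and the equivalence of genuine entanglement and genuine nonlocality established in~\cite{lsz} now follows, apart from the Bell pair, from the vanishing of probabilities alone. The nonsignalling condition within the groups cannot be dropped, since for every $n\geq4$ there are genuinely entangled pure states whose correlations, for all local POVMs, are reproduced by two groups with unrestricted internal signalling~\cite[Theorem 2]{lsz}. We do not know whether projective measurements always suffice, or whether the number of settings can be bounded independently of the state.

\end{document}
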